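\documentclass[11pt]{amsart}
\usepackage{amssymb,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\def\Z{\mathbb{Z}}
\def\Q{\mathbb{Q}}
\def\R{\mathbb{R}}
\def\K{\mathbb{K}}
\def\kk{\Bbbk}
\def\A{\mathcal{A}}
\def\tA{\widetilde{\mathcal{A}}}
\def\D{\mathcal{D}}
\def\O{\mathcal{O}}
\def\N{\mathcal{N}}
\def\U{\mathcal{U}}
\def\V{\mathcal{V}}
\def\W{\mathcal{W}}
\def\ve{\varepsilon}
\def\wt{\operatorname{wt}}
\def\rot{{\operatorname{rot}}}
\def\rev{{\operatorname{rev}}}
\def\str{{\operatorname{str}}}
\def\comm{{\operatorname{comm}}}

\begin{document}

\title{A quantization of Legendrian contact homology}
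\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
To every oriented Legendrian link in $\R^3$ we associate a noncommutative differential graded algebra over $\Z[q^{\pm1}]$. At $q=1$ it becomes the commutative Chekanov--Eliashberg algebra, and its commutator is given to first order by Ng's Poisson bracket. Holomorphic disks with one positive puncture define the differential, and disks with two positive punctures define the commutation relations. We prove that, once the quantum integers are inverted, the quasi-isomorphism type of this algebra is invariant under Legendrian isotopy.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Main results}

Legendrian contact homology \cite{Che,Eli} assigns to a Legendrian link $\Lambda$ in standard contact $\R^3$ a differential graded algebra (DGA), generated by Reeb chords, whose differential counts holomorphic disks with one positive puncture. Ng \cite{Ng} discovered that the commutative version $\A^\comm$ of this DGA has more structure. Disks with several positive punctures, corrected by a term from string topology, make $\A^\comm$ into a homotopy Poisson algebra with operations $\ell_k$. The operation $\ell_2$ induces a Poisson bracket on homology that is invariant under Legendrian isotopy.

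This raises the question of whether commutative Legendrian contact homology is the classical limit of a quantum invariant. We show that it is, for every Legendrian link, and that the quantization is polynomial in the parameter and can be read off from a diagram.

Write
\[
\kk=\Z[q^{\pm1}],\qquad \hbar=q-q^{-1},\qquad [n]=\frac{q^n-q^{-n}}{\hbar},\qquad
\K=\kk\Big[\tfrac1{[2]},\tfrac1{[3]},\ldots\Big].
\]
A front is a \emph{plat} if all its left cusps share one $x$ coordinate and all its right cusps share another. Every Legendrian link is isotopic to a plat. We regard a plat as a Lagrangian diagram through the resolution of \cite{NgRes}.

\begin{theorem}[see Definition~\ref{def:main} and Section~\ref{sec:limit}]\label{thm:exist}
Let $\Lambda$ be an oriented Legendrian plat with one base point on each component. There is a DGA $\A_q(\Lambda)$ over $\kk$ with the following properties.
\begin{enumerate}
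\item It is a free $\kk$-module on the ordered monomials in the Reeb chords and the invertible base point variables, where chords of odd degree appear at most once.
\item Setting $q=1$ and tensoring with $\Q$ gives the commutative Chekanov--Eliashberg DGA of $\Lambda$ over $\Q$.
\item Ng's operations satisfy $\ell_k=0$ for $k\geq3$, and
\[
\ell_2(f,g)=\lim_{q\to1}\frac{fg-(-1)^{|f||g|}gf}{q-q^{-1}}.
\]
\end{enumerate}
\end{theorem}

\begin{theorem}[see Section~\ref{sec:invariance}]\label{thm:invariance}
If the oriented plats $\Lambda$ and $\Lambda'$ are Legendrian isotopic, then $\A_q(\Lambda)\otimes\K$ and $\A_q(\Lambda')\otimes\K$ are joined by a chain of quasi-isomorphisms of DGAs over $\K$.
\end{theorem}

The DGA is graded by degree and by a weight in $\Z^{\pi_0(\Lambda)}$, and the quasi-isomorphisms preserve weight. They preserve degree for knots, and for links with a Maslov potential that is carried along by the isotopy. For other links the degree has its usual ambiguity, namely an even linear function of the weight.

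\begin{corollary}\label{cor:invariance}
The graded algebra $LCH^q_*(\Lambda):=H_*(\A_q(\Lambda)\otimes\K)$ is an invariant of oriented Legendrian links. So is the homology of the specialization of $\A_q(\Lambda)$ at any nonzero complex number that is not a root of unity.
\end{corollary}

We call $LCH^q_*$ \emph{quantum Legendrian contact homology}. Inverting the $[n]$ is the counterpart of the characteristic $0$ hypothesis that invariance already needs at $q=1$ \cite{ENS,Ng}.

The building block of the construction is an algebra $\O(\beta)$ attached to a positive braid $\beta$. For the links most studied in connection with cluster algebras, it essentially is the answer.

\begin{theorem}[see Proposition~\ref{prop:rainbow}]\label{thm:rainbow}
If $\Lambda$ is the rainbow closure of a positive braid, then $LCH^q_*(\Lambda)$ is a domain concentrated in degree $0$. It is a flat deformation of the coordinate ring of the augmentation variety of $\Lambda$.
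\end{theorem}

We do not treat Lagrangian cobordisms or general roots of unity, and we do not know whether $\A_q$ separates links that the noncommutative Chekanov--Eliashberg DGA cannot.

\subsection{Geometric motivation}

In a plat, a rigid holomorphic disk has at most two positive corners. Our construction turns the disks with two positive corners into relations. If the Reeb chord $z_j$ lies to the left of $z_k$, then
\[
z_jz_k-(\pm q^{n_{jk}})\,z_kz_j=\pm q^{m_{jk}}(q-q^{-1})\sum_D\pm w(D).
\]
Here $D$ runs over the disks with positive corners at $z_j$ and $z_k$, and $w(D)$ is the word of negative corners. The integer $n_{jk}$ is twice Ng's string topology coefficient. The differential is given by Chekanov's formula without change. So, with a base point at each cusp, the quantum DGA lies between the noncommutative and the commutative Chekanov--Eliashberg DGAs, as a quotient of the first that specializes to the second.

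It is not evident that these relations are consistent, or that the differential respects them. We prove both by working with a bimodule that has one generator for each strand and carries the Hecke $R$-matrix of $\mathfrak{gl}(m|n)$ \cite{Jim,PS}. A crossing adjoins a variable that splits an extension in this bimodule. The cusps contribute an odd element of square zero, and the differential is the commutator with that element divided by $\hbar$. Invariance rests on three further facts: a Legendrian version of Birman's theorem on plats \cite{Bir}, a symmetry of the construction under rotation of the diagram, and the observation that a right cusp is a derived localization in the sense of \cite{BCL}.

The closest earlier work concerns braids all of whose strands have the same Maslov potential. Elek and Lu \cite{EL} computed Poisson brackets of this shape on Bott--Samelson cells. Oh and Park \cite{OP} and Kashiwara, Kim, Oh and Park \cite{KKOP} attached quantum algebras with monomial bases to positive braids, and Bi \cite{Bi} used these to quantize braid varieties. In that case we expect $\O(\beta)$ to agree with their algebras in type $A$, and we claim no novelty for it. What is new here is the treatment of arbitrary gradings and of cusps, which produce odd generators and the differential, together with Legendrian invariance and the link to \cite{Ng}. The matrix description of the differential follows Sivek \cite{Siv}.

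Other deformations in the subject are of a different kind. Formality theorems \cite{CF} give only formal, possibly curved, deformations of a homotopy Poisson algebra. Dukic \cite{Duk} deforms the differential of the free Chekanov--Eliashberg algebra by counting annuli, using a parameter of degree $-1$. Ekholm and Ng \cite{EN} outline a quantization for conormal tori in dimension five. In Haiden's skein algebras \cite{Hai}, Legendrian links are elements of the algebra.

\subsection{Outline of paper}

Section~\ref{sec:braids} constructs $\O(\beta)$ and establishes its symmetries. Section~\ref{sec:dga} defines the DGA, and Section~\ref{sec:limit} computes its classical limit. Section~\ref{sec:invariance} proves invariance and ends with rainbow closures.

\section{Quantum algebras for positive braids}\label{sec:braids}

\subsection{Gradings and the $R$-matrix}

Fix a finite set $S$ of \emph{strands} and integers $\mu_a$ for $a\in S$, and put $\ve_a=(-1)^{\mu_a}$. Our modules are graded by a degree $|\cdot|\in\Z$ and a weight $\wt\in\Z^S$, and elements are assumed homogeneous. Let $\omega_a$ be the standard basis of $\Z^S$, with the pairing $(\omega_a,\omega_b)=\delta_{ab}\ve_a$. Set
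\[
\chi(f,g)=(-1)^{|f||g|}q^{(\wt f,\wt g)}.
\]
A \emph{unit} will mean a scalar $\pm q^j$.

Let $V$ be the free $\kk$-module with basis $e_a$ of degree $-\mu_a$ and weight $\omega_a$. Abbreviate $\chi(f,a)=\chi(f,e_a)$ and $\chi_{ab}=\chi(e_a,e_b)$. Then
\begin{equation}\label{eq:chi}
\chi_{ab}=\pm1\ \ (a\neq b),\qquad \chi_{aa}\in\{q,-q^{-1}\},\qquad \chi_{aa}-\chi_{aa}^{-1}=\hbar.
\end{equation}
Given a total order $\prec$ on $S$, define
\begin{equation}\label{eq:R}
R(e_a\otimes e_b)=\chi_{ab}\,e_b\otimes e_a+\hbar\,\mathbf 1_{a\prec b}\,e_a\otimes e_b.
\end{equation}
This operator satisfies the Hecke relation $R^2=1+\hbar R$.

\subsection{Adding a crossing}

\begin{definition}
A \emph{flagged algebra} for the order $\prec$ is a graded algebra $A$, free over $\kk$, with a left action that makes the right module $\V=V\otimes A$ a graded $A$-bimodule, such that:
\begin{itemize}
\item $fe_b=\sum_{a\preceq b}e_a\rho_{ab}(f)$, with $\rho_{bb}(f)=\chi(f,b)f$;
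\item the operator $R$ on $\V\otimes_A\V=V\otimes V\otimes A$ commutes with the left action.
\end{itemize}
\end{definition}

Thus $\rho$ is a homomorphism from $A$ to upper triangular matrices over $A$. The algebra $\kk$ is flagged for every order.

Let $a\prec b$ be consecutive, and let $\prec'$ be the order in which they are exchanged. Let $z$ be a variable of degree $\mu_a-\mu_b$ and weight $\omega_b-\omega_a$. Define $A'$ to be generated by $A$ and $z$ subject to
\begin{equation}\label{eq:ore}
\chi(f,a)\,fz-\chi(f,b)\,zf=\rho_{ab}(f)\quad(f\in A),\qquad z^2=0\ \text{ if $|z|$ is odd}.
\end{equation}
Put $\lambda=-\hbar\chi_{ab}$, and write $E_{ab}$ for a matrix unit.

\begin{proposition}\label{prop:crossing}
Let $A$ be flagged for $\prec$.
\begin{enumerate}
\item $A'$ is free as a left and as a right $A$-module on the powers $z^n$, where $n\leq1$ if $|z|$ is odd.
\item $\V'=\V\otimes_AA'$ is an $A'$-bimodule, with
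\begin{equation}\label{eq:old}
ze_c=\chi(z,c)^{-1}e_cz+\delta_{ca}\lambda e_b.
\end{equation}
\item In the basis $e'_b=e_b-e_az$, $e'_c=e_c$ $(c\neq b)$, the operator $R$ has the form \eqref{eq:R} for $\prec'$, and $A'$ is flagged for $\prec'$. For $f\in A$ we have $\rho'(f)=P^{-1}\rho(f)P$ with $P=1-zE_{ab}$, and
\begin{equation}\label{eq:new}
ze'_c=\chi(z,c)\,e'_cz+\delta_{ca}\lambda e'_b.
\end{equation}
\end{enumerate}
\end{proposition}

\begin{proof}
(1) Since $a,b$ are consecutive, $\rho_{ab}(fg)=\rho_{aa}(f)\rho_{ab}(g)+\rho_{ab}(f)\rho_{bb}(g)$. So $\delta(f)=-\chi(f,b)^{-1}\rho_{ab}(f)$ is a skew derivation for the automorphism $\kappa(f)=\chi(f,z)^{-1}f$. The first relation in \eqref{eq:ore} reads $zf=\kappa(f)z+\delta(f)$ and defines an Ore extension.

Suppose that $|z|$ is odd. Then $\chi(z,z)=-1$, so $\kappa\delta=-\delta\kappa$. Also $\chi_{aa}\neq\chi_{bb}$. Comparing coefficients of $e_a\otimes e_a$ in $R(fe_b\otimes e_b)=\chi_{bb}fe_b\otimes e_b$ therefore gives $\rho_{ab}\circ\rho_{ab}=0$. Hence $z^2f=\kappa^2(f)z^2$ in the Ore extension, and (1) follows.

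(2) Let $Z$ be the right $A'$-linear operator on $\V'$ defined by the right hand side of \eqref{eq:old}. In $\N=\V\otimes_A\V'=V\otimes V\otimes A'$, formula \eqref{eq:R} gives, for every $c$,
\begin{equation}\label{eq:exact}
R(e_c\otimes e'_b)=\chi_{cb}\,(e_b\otimes e_c-e_a\otimes Ze_c)+\hbar\,\mathbf 1_{c\prec a}\,e_c\otimes e'_b.
\end{equation}
The submodule $\N_0=\bigoplus_{c\prec a}e_c\otimes\V'$ is stable under the left action of $A$, and it contains $R(\V\otimes e_c)$ for $c\prec a$. Relation \eqref{eq:ore} says that $ge'_b\equiv\chi(g,b)e'_bg$ modulo $\sum_{c\prec a}e_cA'$ for all $g\in A$. It follows that
\begin{equation}\label{eq:key}
R(w\otimes e'_b)\equiv\chi(w,b)\,(e_b\otimes w-e_a\otimes Zw)\pmod{\N_0}\qquad(w\in\V).
\end{equation}
Now compare \eqref{eq:key} for $fw$ with $f$ times \eqref{eq:key} for $w$. As $R$ is left $A$-linear, the coefficients of $e_a$ give
\[
\chi(f,a)fZw-\chi(f,b)Zfw=\rho_{ab}(f)w.
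\]
If $|z|$ is odd, then $z^2=0$ and $\chi(z,b)=-\chi(z,a)$, so $Z^2=0$. Thus $Z$ satisfies the relations \eqref{eq:ore}.

(3) The formula for $\rho'(f)$ is a change of basis. Its $(a,b)$ entry vanishes by \eqref{eq:ore}, so it is triangular for $\prec'$, and its diagonal is that of $\rho(f)$. Formula \eqref{eq:new} follows from \eqref{eq:old}, \eqref{eq:chi} and the identity $(\chi_{aa}-\chi_{bb})z^2=0$.

We have $\V'\otimes_{A'}\V'=\N$, and we next compute $R$ in the new basis. Nothing changes for pairs of indices different from $b$. For $c\neq b$, equation \eqref{eq:exact} is precisely \eqref{eq:R} for $e'_c\otimes e'_b$ and the order $\prec'$. The Hecke relation then gives \eqref{eq:R} for $e'_b\otimes e'_c$. For $c=b$, equation \eqref{eq:exact} reads $R(e_b\otimes e'_b)=\chi_{bb}e'_b\otimes e_b$. Since
\[
e'_b\otimes e'_b=e_b\otimes e'_b-\chi_{ab}\chi_{bb}\,e_a\otimes e'_bz,
\]
we obtain $R(e'_b\otimes e'_b)=\chi_{bb}\,e'_b\otimes(e_b-e_az)=\chi_{bb}\,e'_b\otimes e'_b$.

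It remains to see that $R$ commutes with $z$. By \eqref{eq:new},
\[
z(e'_c\otimes e'_d)=\chi(z,c)\chi(z,d)\,e'_c\otimes e'_dz+\lambda(F\otimes1+K\otimes F)(e'_c\otimes e'_d),
\]
where $Fe'_c=\delta_{ca}e'_b$ and $Ke'_c=\chi(z,c)e'_c$. The first term commutes with $R$ because $R$ preserves the gradings. The second is the coproduct of a Chevalley generator for the consecutive indices $b\prec'a$. That it commutes with $R$ is standard, and is verified from \eqref{eq:chi} on the vectors $e'_c\otimes e'_a$ and $e'_a\otimes e'_c$.
\end{proof}

\subsection{The algebra of a braid word}

Let $\gamma$ be a positive braid word of length $m$ with strand set $S$, drawn from left to right. Let $\prec_k$ be the order of the strands from top to bottom after $k$ crossings. Let $a_k\prec_{k-1}b_k$ be the two strands at the $k$-th crossing.

Starting from $\kk$ and applying Proposition~\ref{prop:crossing} $m$ times, we obtain an algebra $\O(\gamma)=\O_q(\gamma)$. It has a basis of ordered monomials in variables $z_1,\ldots,z_m$. Its bimodule $\V$ has bases $e^{(0)},\ldots,e^{(m)}$, which we call \emph{frames}.

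At each crossing, the off-diagonal entries of $\rho(f)$ change by
\begin{equation}\label{eq:rec}
\rho'_{ac}=\rho_{ac}+z\rho_{bc}\ \ (c\succ b),\qquad \rho'_{cb}=\rho_{cb}-\rho_{ca}z\ \ (c\prec a),\qquad\rho'_{ab}=\rho'_{ba}=0,
\end{equation}
and the others are unchanged. This recursion counts disks. For $j<k$, a \emph{bigon} from $z_j$ to $z_k$ is an embedded disk bounded by two left-to-right paths in the diagram. It begins in the right quadrant at $z_j$ and ends in the left quadrant at $z_k$, and each of its other corners fills a top or a bottom quadrant. Let $w(D)$ be the product of these other corners, read counterclockwise from $z_k$. Let $n(D)$ be the number of them on the lower path, and put
\[
B_{jk}=\sum_D(-1)^{n(D)}w(D).
\]
By \eqref{eq:new} and \eqref{eq:rec}, the defining relations of $\O(\gamma)$ are $z_k^2=0$ for $|z_k|$ odd, and
\begin{equation}\label{eq:bigon}
\chi(z_j,b_k)\,z_kz_j-\chi(z_j,a_k)\,z_jz_k=\hbar\,\chi_{a_jb_j}B_{jk}\qquad(j<k).
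\end{equation}
In particular $z_jz_k=\chi(z_j,z_k)z_kz_j$ when there is no bigon. The variables of any consecutive subword generate the algebra of that subword.

\begin{example}\label{ex:two}
For $\gamma=\sigma_1^m$ and $\mu=0$, the relations are
\[
1+z_{j+1}z_j=q^2(1+z_jz_{j+1}),\qquad z_jz_k=q^{2(-1)^{k-j}}z_kz_j\quad(k\geq j+2).
\]
\end{example}

\subsection{Braid relations}

\begin{proposition}\label{prop:braid}
If two words differ by a braid relation, then their algebras are isomorphic, compatibly with the bimodules and with the frames outside the move. The isomorphism preserves the variable of each crossing, crossings being matched by their strands, except for the middle crossing of a relation $\sigma_i\sigma_{i+1}\sigma_i=\sigma_{i+1}\sigma_i\sigma_{i+1}$.
\end{proposition}

\begin{proof}
Let $A$ be the flagged algebra to the left of the move. It suffices to identify the two flagged algebras just to the right of it. For distant crossings this is clear from \eqref{eq:rec}.

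For the other relation, call the strands $1\prec2\prec3$ and put $\nu=\chi_{12}\chi_{13}\chi_{23}$. The first word has variables $x,y,z$ for the pairs $12,13,23$, in that order, and the second has $z',y',x'$ for $23,13,12$. By \eqref{eq:bigon},
\begin{align*}
xy&=\nu\chi_{11}\,yx,& yz&=\nu\chi_{33}\,zy,& \hbar y&=\chi_{22}\,xz-\nu zx,\\
y'x'&=\nu\chi_{11}\,x'y',& z'y'&=\nu\chi_{33}\,y'z',& \hbar y'&=\chi_{22}^{-1}x'z'-\nu z'x'.
\end{align*}
Substitute $x'=x$, $z'=z$ and $y'=y-xz$. The last relation holds by \eqref{eq:chi}. The other two follow from
\[
xzx=\nu\chi_{22}x^2z-\nu\hbar xy,\qquad zxz=\nu\chi_{22}xz^2-\nu\hbar yz
\]
and $(\chi_{11}-\chi_{22})x^2=(\chi_{33}-\chi_{22})z^2=0$. If $|y|$ is odd, then $x^2z^2=0$ and
\[
y'^2=-\nu(\chi_{11}^{-1}+\chi_{33}^{-1}+\hbar)\,xyz=0.
\]

The substitution also identifies the two changes of frame:
\[
(1-xE_{12})(1-yE_{13})(1-zE_{23})=(1-z'E_{23})(1-y'E_{13})(1-x'E_{12})=:P.
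\]
For $f\in A$, the $3\times3$ block of $P^{-1}\rho(f)P$ is diagonal. Conjugating this diagonal block back by $1-x'E_{12}$ leaves the $(1,3)$ entry zero. Conjugating further by $1-y'E_{13}$ leaves the $(2,3)$ entry zero. The vanishing of the $(1,2)$, $(1,3)$ and $(2,3)$ entries at these three stages is exactly \eqref{eq:ore} for $x'$, $y'$ and $z'$.

We therefore have a homomorphism over $A$. On the subalgebras generated by the three variables it is, in each weight, a surjection between free modules of equal finite rank. So it is an isomorphism.

Finally we compare the actions on the last frame. They agree for $f\in A$. By \eqref{eq:rec}, the only off-diagonal entry of $\rho(x)$ or $\rho(x')$ is $-\hbar\chi_{12}$ in position $(2,1)$. The only one of $\rho(z)$ or $\rho(z')$ is $-\hbar\chi_{23}$ in position $(3,2)$. The action of $y$ is determined by these, since $\hbar y$ is a polynomial in $x$ and $z$.
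\end{proof}

\subsection{Rotation}

Let $\gamma^\rot$ be the word whose diagram is that of $\gamma$ rotated by $180^\circ$, with the same strands and the same $\mu$. Write $\O_{q^{-1}}$ for the algebra defined with $q^{-1}$ in place of $q$.

\begin{proposition}\label{prop:rot}
The assignment $z_k\mapsto-z_k$ defines an isomorphism of graded $\kk$-algebras $\O_{q^{-1}}(\gamma^\rot)\to\O_q(\gamma)$.
\end{proposition}

\begin{proof}
We first show that each variable acts \emph{lower} triangularly on the frames to its left. Precisely, for $j<k$,
\begin{equation}\label{eq:lower}
z_ke^{(j)}_c\equiv\chi(z_k,c)^{-1}e^{(j)}_cz_k\quad\text{modulo}\quad\sum_{x\succ_jc}e^{(j)}_x\,\O(\gamma).
\end{equation}
We use induction on $k$, with the notation of Proposition~\ref{prop:crossing} for the $k$-th crossing. Put $w=e^{(j)}_c$, and let $\pi\colon\N\to\V'$ take the coefficient of $e_a$ in the first factor. By \eqref{eq:key},
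\[
\chi_{cb}\,z_kw=-\pi R(w\otimes e'_b).
\]
Write $e'_b=\sum_xe^{(j)}_xG_x$ and $e^{(j)}_x=\sum_ye_yH_{yx}$. Then $\sum_xH_{ax}G_x=-z_k$, and the $H_{yx}$ are polynomials in $z_{j+1},\ldots,z_{k-1}$. Since $R$ has the form \eqref{eq:R} in the frame $e^{(j)}$,
\[
\pi R(w\otimes e'_b)=\sum_x\chi_{cx}H_{ax}wG_x+\hbar\sum_{x\succ_jc}H_{ac}e^{(j)}_xG_x.
\]
By induction the second sum is congruent to $0$, and $\chi_{cx}H_{ax}w\equiv\chi_{ca}wH_{ax}$. Hence $\chi_{cb}z_kw\equiv\chi_{ca}wz_k$, which is \eqref{eq:lower}.

Thus $z_{j+1},\ldots,z_m$ act on $e^{(j)}$ by matrices that are upper triangular for the reverse of $\prec_j$. Their diagonals are given by $\chi^{-1}$, which is $\chi$ with $q$ replaced by $q^{-1}$. The frame $e^{(j-1)}$ is obtained from $e^{(j)}$ by the rule of Proposition~\ref{prop:crossing}(3) for the variable $-z_j$. The vanishing of the $(a_j,b_j)$ entries in the frame $e^{(j-1)}$ is then relation \eqref{eq:ore} for $\gamma^\rot$ and $q^{-1}$. Likewise \eqref{eq:old} for $z_j$ is \eqref{eq:new} for $-z_j$ and $q^{-1}$.

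Descending induction on $j$ now gives the homomorphism. The same construction for $\gamma^\rot$ and $q^{-1}$ gives its inverse.
\end{proof}

\section{The quantum Chekanov--Eliashberg DGA}\label{sec:dga}

\subsection{Cusps and the differential}

Let $\gamma$ be a word on $2n$ strands. A \emph{pair} at one end of $\gamma$ consists of two consecutive strands on which $\mu$ has opposite parities. We write $\sigma_W$ for the crossing of a pair $W$, and $\Sigma=\sigma_1\sigma_3\cdots\sigma_{2n-1}$. We assume that the strands in positions $2i-1,2i$ at the left end form a pair for each $i$. Let $\W$ be a set of disjoint pairs at the right end; we call these pairs \emph{closed}.

Form the longer word $\Sigma\,\gamma\prod_{W\in\W}\sigma_W$. Call its extra variables $\xi_i$ on the left and $\xi'_W$ on the right; they have odd degree. To the algebra of this word adjoin invertible \emph{cusp variables} $\tau_i$ and $\tau'_W$, graded so that
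\[
Q=\sum_i\tau_i\xi_i\qquad\text{and}\qquad Q'=\sum_W\xi'_W\tau'_W
\]
have degree $-1$ and weight $0$. We impose
\[
\tau_if=\chi(\tau_i,f)f\tau_i,\qquad f\tau'_W=\chi(f,\tau'_W)\tau'_Wf
\]
for all $f$ in the algebra, and use the same formulas to extend the bimodule $\V$. These rules are consistent because the weights of the $\tau_i$ pair to zero with each other and with themselves, as do the weights of the $\tau'_W$.

In the $k$-th frame of $\gamma$ we can write
\[
Qe_c=\ve_ce_cQ+\hbar\sum_{x\prec_kc}e_x\,\Omega^{(k)}_{xc}.
\]
The matrix $\Omega^{(0)}$ has one nonzero entry for each left pair, equal to a unit times $\tau_i$. The later matrices are determined by \eqref{eq:rec}. For a pair $W=\{a\prec b\}$ at the right end, write $\Omega_W$ for the $(a,b)$ entry of the last matrix.

We call $(\gamma,\W)$ \emph{admissible} if $\Omega_W=0$ for all $W\in\W$. By \eqref{eq:rec} and Proposition~\ref{prop:braid}, this holds whenever the braid $\gamma$ can be written so as to end with $\prod_W\sigma_W$.

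\begin{proposition}\label{prop:d}
Let $(\gamma,\W)$ be admissible, and let $\D(\gamma,\W)$ be the subalgebra generated by the variables of $\gamma$, the cusp variables and their inverses. Then the graded commutator
\[
d=\hbar^{-1}[Q+Q',\,\cdot\,]
\]
makes $\D(\gamma,\W)$ a DGA. The cusp variables are cycles, and
\begin{equation}\label{eq:d}
dz_k=\ve_{a_k}\Omega^{(k-1)}_{a_kb_k}+\sum_{W\in\W}u_{kW}B_{kW}\tau'_W,
\end{equation}
where the $u_{kW}$ are units and $B_{kW}$ is the sum over bigons from $z_k$ to $\xi'_W$.
\end{proposition}

\begin{proof}
The cusp variables commute with $Q$ and $Q'$, which have weight zero. Relation \eqref{eq:ore} gives $[Q,z_k]=\hbar\ve_{a_k}\Omega^{(k-1)}_{a_kb_k}$, and \eqref{eq:bigon} gives the other terms of \eqref{eq:d}. No $\xi_i$ or $\xi'_W$ occurs in \eqref{eq:d}, so $d$ is a derivation of $\D(\gamma,\W)$.

The $\xi_i$ anticommute and square to zero, so $Q^2=0$. In the same way $Q'^2=0$. Finally $[Q,\xi'_W]=\pm\hbar\Omega_W=0$. Hence $(Q+Q')^2=0$ and $d^2=0$.
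\end{proof}

By Proposition~\ref{prop:braid}, $\D(\gamma,\W)$ depends up to isomorphism only on the positive braid represented by $\gamma$. When $\W$ consists of all the pairs in positions $2i-1,2i$, we write $\D(\gamma)$ or $\D_q(\gamma)$. If $\gamma$ and $\gamma^\rot$ are both admissible, Proposition~\ref{prop:rot} gives an isomorphism of DGAs
\begin{equation}\label{eq:Drot}
\D_q(\gamma)\cong\D_{q^{-1}}(\gamma^\rot).
\end{equation}
It exchanges left and right cusp variables, and it changes the signs of both $Q+Q'$ and $\hbar$.

\subsection{Definition of the DGA for Legendrian links}

Let $\Lambda$ be an oriented plat, obtained by closing a word $\beta$ with $n$ cusps at each end. Choose integers $\mu_a$ that are even exactly for the strands oriented to the left. If $\Lambda$ comes with a Maslov potential having these parities, use it; all cusp variables then have degree $0$. Mark one strand on each component.

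\begin{definition}\label{def:main}
Let $\tA_q(\Lambda)=\D(\beta\Sigma)$. The \emph{quantum Chekanov--Eliashberg DGA} $\A_q(\Lambda)$ is the subalgebra of $\tA_q(\Lambda)$ spanned by the elements whose weight is supported on the marked strands.
\end{definition}

The crossings of $\beta\Sigma$ are the Reeb chords of the resolution of $\Lambda$, with the crossings $c_i$ of $\Sigma$ corresponding to right cusps. The crossing $c_i$ blocks every other bigon ending at $\xi'_i$. So the sum in \eqref{eq:d} is a unit times $\tau'_i$ for $c_i$, and is zero for the crossings of $\beta$.

The weight of a cusp variable is the difference of the weights of the two strands that meet at the cusp. Hence each $z_k$ can be multiplied by cusp variables so that it lies in $\A_q(\Lambda)$. The monomials in cusp variables that lie in $\A_q(\Lambda)$ are generated by one element $t_K$ for each component $K$, namely the product of the $\tau^{\pm1}$ around $K$. This proves Theorem~\ref{thm:exist}(1).

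Changing the $\mu_a$ by even integers changes only the degrees, by an even linear function of the weight. For a knot, $\A_q(\Lambda)$ has weight zero, and so its grading is canonical.

\begin{lemma}\label{lem:marks}
Up to isomorphism, $\A_q(\Lambda)$ does not depend on the marked strands.
\end{lemma}

\begin{proof}
It suffices to move one mark from $a$ across a cusp to $a'$. Let $\tau$ be the variable of this cusp or its inverse, chosen to have weight $\omega_{a'}-\omega_a$. Adjusting $\mu_{a'}$ if necessary, we may assume $|\tau|=0$.

For $f\in\A_q(\Lambda)$, let $p$ be the coefficient of $\omega_a$ in $\wt f$. Then $\tau f=q^{\epsilon p}f\tau$ for a fixed sign $\epsilon$. The map $f\mapsto q^{\epsilon p(p-1)/2}f\tau^p$ is the required isomorphism.
\end{proof}

\begin{example}
The right-handed trefoil is the plat closure of $\sigma_2^3$, with $\mu=(1,0,0,-1)$. The variables $z_1,z_2,z_3$ are cycles and satisfy the relations of Example~\ref{ex:two}. Up to units in each term,
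\[
dc_1=\tau'_1+\tau_1(z_1+z_3+z_1z_2z_3),\qquad dc_2=\tau'_2+(z_1+z_3+z_3z_2z_1)\tau_2.
\]
The second polynomial in parentheses is $q^2$ times the first. Lemma~\ref{lem:close} will show that $H_*(\tA_q\otimes\K)$ is obtained from $\K\otimes\O(\sigma_1^3)[\tau_1^{\pm1},\tau_2^{\pm1}]$ by inverting this polynomial.
\end{example}

\section{The classical limit}\label{sec:limit}

Here we prove the rest of Theorem~\ref{thm:exist}. The resolution of $\Lambda$ is the diagram of $\beta\Sigma$, closed by smooth caps at both ends, with $a_k$ passing over $b_k$. We first put a base point on every cap. The segments between base points are then the strands.

\begin{proposition}\label{prop:limit}
With these base points, $\tA_q(\Lambda)$ is a quotient of the noncommutative Chekanov--Eliashberg DGA tensored with $\kk$. Statements (2) and (3) of Theorem~\ref{thm:exist} hold for $\tA_q(\Lambda)$.
\end{proposition}

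\begin{proof}
\textsc{Disks.} An immersed disk with convex corners misses the unbounded region of the diagram, so it lies on the inner side of every cap in its boundary. Thus each point at which the boundary reverses its $x$ direction is a local extremum of $x$ on the disk. Such a point is a cap, or a corner in a left or right quadrant; these are the positive corners.

Since $x$ has no other critical points on the disk, there is exactly one minimum and one maximum. So each disk runs from a left cap to a crossing, or is a bigon, or is the loop from some $c_i$ to its right cap. In particular, Ng's Hamiltonian is $h_1+h_2$, and $\ell_k=0$ for $k\geq3$.

\smallskip
\textsc{The differential.} We use the signs of \cite[\S\S2.6--2.7]{Ng}, and write $z_k,p_k$ for the two variables of a Reeb chord. The standard orientation signs are all $+1$ at an odd crossing. At an even crossing they are $-1$ in the two quadrants on one side of the understrand. Negating $z_k$ and $p_k$ reverses all four signs at that crossing, so we may assume that the negative quadrants are the top and left ones.

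Let $D$ be a disk ending at $z_k$ whose lower path begins on the strand $c$. The number of odd corners on the lower path has the parity of $\mu_c+\mu_{b_k}$. So the product of the signs at $z_k$ and at the negative corners is
\begin{equation}\label{eq:sign}
-(-1)^{|z_k|}\,\ve_c\ve_{b_k}(-1)^{n(D)}=-\ve_c\,\ve_{a_k}(-1)^{n(D)}.
\end{equation}
For a disk starting at a left cap, the factor $-\ve_c$ depends only on the cap. Hence \eqref{eq:d} and \eqref{eq:rec} reproduce the Chekanov--Eliashberg differential, including the order of the letters, once each base point variable $t$ is sent to a suitable unit times $\tau^{\pm1}$ or $\tau'^{\pm1}$. Here $t$ has the weight of its outgoing strand minus that of its incoming strand. This proves the first claim. Statement (2) follows from the monomial basis.

\smallskip
\textsc{The bracket.} Both sides of (3) are graded skew biderivations, so we compare them on generators. By \cite[\S3.3]{Ng},
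\[
\ell_2(f,g)=(-1)^{|f|}\{\{h_2,f\},g\}+\ell_2^\str(f,g).
\]
If the generator $f$ lies to the left of the generator $g$, the factor $\chi(f,g)$ in their commutation relation contributes $\frac12(\wt f,\wt g)fg$ to the limit in (3). We claim that this is $\ell_2^\str(f,g)$.

The formula of \cite[\S3.3]{Ng} expresses $\ell_2^\str(f,g)$ as $\frac12fg$ times a sum over the strands $c$ shared by $f$ and $g$. Let $s_f$ be $+1$ or $-1$ according as $c$ is the overstrand or the understrand of a chord $f$. The strand $c$ is oriented from $f$ to $g$ exactly when $\ve_c=-1$, so the summand is
\[
s_fs_g\ve_c,\qquad s_g,\qquad -s_f,\qquad -\ve_c
\]
when $(f,g)$ is (chord, chord), (base point, chord), (chord, base point) or (base point, base point), respectively. On the other hand, the coefficient of $\omega_c$ in the weight is $-s_f$ for a chord $f$, is $-\ve_c$ for a left base point, and is $\ve_c$ for a right base point. In all four cases the summand is the contribution of $c$ to $(\wt f,\wt g)$. This proves the claim.

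Now let $D$ be a bigon from $z_j$ to $z_k$, and let $w_1$ and $w_2$ be the words along its upper and lower paths. In the Hamiltonian, the corner at $p_j$ has its standard sign $+1$, multiplied by the sign comparing the orientations of $\partial D$ and $\Lambda$ after the corner. The latter is $-\ve_{a_j}$. Combining this with \eqref{eq:sign} for $c=a_j$, we find that $D$ contributes $\ve_{a_k}(-1)^{n(D)}w_1p_jw_2p_k$ to $h_2$. As $|w_2|\equiv\mu_{a_j}+\mu_{b_k}\pmod 2$,
\begin{align*}
(-1)^{|z_k|}\{\{h_2,z_k\},z_j\}&=\ve_{b_k}(-1)^{(\mu_{a_j}+\mu_{b_k})(|z_j|+1)}B_{jk}\\
&=(-1)^{\mu_{a_j}\mu_{b_j}+|z_j|\mu_{b_k}}B_{jk}.
\end{align*}
This is the value at $q=1$ of $\chi_{a_jb_j}\chi(z_j,b_k)^{-1}B_{jk}$. By \eqref{eq:bigon}, it is the remaining term in the limit of $\hbar^{-1}[z_k,z_j]$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:exist}]
Sliding a base point $t$ across an endpoint of a chord induces a strict isomorphism of Ng's algebras, which multiplies that chord by $t^{\pm1}$ \cite[\S5.2]{Ng}. It preserves the grading by weights of segments. So we may slide the base points of each component together, until all chord endpoints lie on the marked segments.

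The subalgebra with weights supported on the marked segments is then generated by the chords and by the product of the base points on each component. A disk passes through all the base points of such a group or through none. By the formula of \cite[\S3.3]{Ng}, their product has the same string brackets as a single base point. This subalgebra is therefore Ng's algebra with one base point on each component, and the theorem follows from Proposition~\ref{prop:limit}.
\end{proof}

\section{Invariance}\label{sec:invariance}

In this section all algebras are tensored with $\K$, and $\simeq$ denotes a chain of quasi-isomorphisms of DGAs that preserve degree and weight. Every maximal ideal of $\kk$ has a finite residue field and so contains some $[n]$. Hence $\K$ is a factorial domain of dimension one, that is, a principal ideal domain. All the DGAs below are free $\K$-modules, so quasi-isomorphisms between them survive any change of base. Corollary~\ref{cor:invariance} therefore follows from Theorem~\ref{thm:invariance}.

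\subsection{Moves on plats}

Let $C_i=\sigma_{2i}\sigma_{2i-1}\sigma_{2i+1}\sigma_{2i}$ be the braid that exchanges two adjacent pairs.

\begin{proposition}\label{prop:markov}
If two oriented plats are Legendrian isotopic, then their words are related by the following moves and their inverses:
\begin{itemize}
\item[(B)] the braid relations;
\item[(C)] $\beta\to\beta C_i$ and $\beta\to C_i\beta$;
\item[(N)] $\beta\sigma_{2i-1}\sigma_{2i}\to\beta\sigma_{2i+1}\sigma_{2i}$ and $\sigma_{2i}\sigma_{2i-1}\beta\to\sigma_{2i}\sigma_{2i+1}\beta$;
\item[(S)] adding two strands below a word on $2n$ strands and appending $\sigma_{2n}$, or adding two strands above it and appending $\sigma_2$.
\end{itemize}
\end{proposition}

\begin{proof}
Given a generic front, draw an arc from each left cusp to the far left and from each right cusp to the far right. We take these \emph{fingers} to be graphs over the $x$ axis, in general position. Pulling each cusp along its finger turns the finger into a thin pair of strands, and the front into a plat.

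\smallskip
\textsc{Step 1: the choice of fingers does not matter.} By symmetry it suffices to change one left finger. To the left of its cusp, the other strands form a braid word $\delta$, and the finger is a walk through the gaps between them. The walk starts in a gap not enclosed by a cusp and ends in a prescribed gap. We show, by induction on the length of $\delta$, that any two such walks give plats related by (B), (C) and (N), whatever lies to the right.

Suppose that $\delta$ is empty. The first step enters the gap inside a cusp, and by (N) we can choose whether it enters from above or from below. If there is a second step, choose the side so that the two steps cross both branches of the cusp, and delete them by (C). Thus every walk reduces to one with at most one step, and this walk is unique up to (N).

Now let $\delta=\delta'\sigma$, and consider the steps taken after the crossing $\sigma$. If the first of them does not enter the gap between the two strands of $\sigma$, we move it in front of $\sigma$ by (B).

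If it does enter this gap, we can again choose the side. To see this, regard the finger as a single strand that starts below the two strands of $\sigma$, and use
\[
(\sigma_2\sigma_1)\,\sigma_2\,\sigma_1=(\sigma_2\sigma_2)\,\sigma_1\,\sigma_2.
\]
On the left the finger passes above $\sigma$ and enters from above. On the right it passes below $\sigma$ and enters from below. By induction, the part of the walk before $\sigma$ can be made to end with the steps in parentheses.

If there is a second step, choose the side so that the two steps cross both strands of $\sigma$, and move them in front of $\sigma$ by (B). In the end at most one step remains after $\sigma$, from a side of our choice, and the induction hypothesis finishes Step 1.

\smallskip
\textsc{Step 2: Reidemeister moves.} Fronts of isotopic links are related by planar isotopy and the three Legendrian Reidemeister moves \cite{Swi}. For a planar isotopy or a third move, carry the fingers along and keep them away from the move; the plats then differ by (B). For a second move, in which a cusp passes through a strand, let the finger of the cusp cross that strand; the plats are then the same.

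A first move creates a small kink above or below a strand. Sliding the kink along the strand uses only the other moves, so we may place it next to the right cusp at which the strand ends. Call the kink \emph{outer} if it is below the lower branch of this cusp or above the upper branch. In that case deform the front to a plat with this cusp at the bottom or the top, respectively, carrying the kink along. Running the left finger of the kink along the outside of the plat gives (S).

Suppose instead that the kink is to be created above a lower branch; the remaining case is symmetric. First create an outer kink just to the right. The strand now ends at the right cusp of this auxiliary kink, as its upper branch, so the kink that we want is outer. Create it, and then remove the auxiliary kink.
\end{proof}

Move (B) is covered by Proposition~\ref{prop:braid}. Moves (C) and (N) identify the strands of the two plats, and for them we prove $\tA_q(\Lambda)\simeq\tA_q(\Lambda')$.

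\subsection{Right cusps and localization}

Call a cycle of even degree in a DGA $A$ \emph{normal} if its class commutes up to a unit with every homogeneous class in $H_*(A)$. A finite set $X$ of normal cycles generates, together with the units, an Ore set in $H_*(A)$. We say that a DGA map $A\to B$ is a \emph{localization at $X$} if it induces an isomorphism $H_*(A)[X^{-1}]\cong H_*(B)$. This depends only on the classes of the cycles.

\begin{lemma}\label{lem:loc}
If $A\to B_1$ and $A\to B_2$ are localizations at $X$, then $B_1\simeq B_2$.
\end{lemma}

\begin{proof}
Braun, Chuang and Lazarev \cite[Corollary~5.2]{BCL} prove that the derived localization $L_XA$ has homology $H_*(A)[X^{-1}]$ whenever the latter is flat over $H_*(A)$. This holds for Ore sets. Here $L_XA$ is the homotopy pushout of $A\leftarrow\K\langle X\rangle\to\K\langle X,X^{-1}\rangle$.

Since $A$ is flat over $\K$, we may compute $L_XA$ with the standard resolution of an invertible element (see \cite[\S2.1]{BCL} and \cite{Dri}). That is, for each $r\in X$ we freely adjoin generators $s,v,v',w$ with
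\[
ds=0,\qquad dv=rs-1,\qquad dv'=sr-1,\qquad dw=rv'-vr.
\]
This model is graded by weight. Each map $A\to B_i$ extends over it, because the class of $r$ is invertible in $H_*(B_i)$. The four equations are linear in the new generators, so by taking homogeneous components we can make the extension preserve weight. Both extensions are quasi-isomorphisms.
\end{proof}

\begin{lemma}[closing a pair]\label{lem:close}
Let $(\gamma,\W)$ be admissible, and let $W$ be a pair at the right end disjoint from the closed pairs. Then $\Omega_W$ is a normal cycle of $A=\D(\gamma,\W)$, and the inclusion of $A$ in $B=\D(\gamma\sigma_W,\W\cup\{W\})$ is a localization at $\Omega_W$.
\end{lemma}

\begin{proof}
Write $r=\Omega_W$, $\tau'=\tau'_W$, and $c$ for the new crossing. By \eqref{eq:d}, $A$ is a sub-DGA of $B$, and $dc=\pm r+u\tau'$ for a unit $u$. So $r$ is a cycle.

For $f\in A$ we have $fc-\chi(f,c)cf\in A$. If $f$ is a cycle, apply $d$ and take the part of degree zero in $\tau'$. This shows that $fr$ is homologous in $A$ to a unit times $rf$, so $r$ is normal.

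We have $B=A[\tau'^{\pm1}]\oplus A[\tau'^{\pm1}]c$, and this complex is the cone of right multiplication by $\pm r+u\tau'$ on $A[\tau'^{\pm1}]$. On homology this multiplication is injective, as one sees from the highest power of $\tau'$. Its cokernel is the direct limit of $H_*(A)$ under multiplication by $r$, which is $H_*(A)[r^{-1}]$.
\end{proof}

\begin{lemma}[passing a closed pair]\label{lem:pass}
Let $(\gamma,\W)$ be admissible. Let $\gamma'$ be $\gamma$ followed by two crossings in which a strand that belongs to no closed pair passes through a closed pair $W$. Then $(\gamma',\W)$ is admissible, and the inclusion of $A=\D(\gamma,\W)$ in $A'=\D(\gamma',\W)$ is a quasi-isomorphism of DGAs.
\end{lemma}

\begin{proof}
The change of frame is block unipotent, with $W$ as one block, so it does not alter $\Omega_W$. It does not affect the other closed pairs either. By Proposition~\ref{prop:braid}, the crossing $\xi'_W$ can be slid to the left past the two new crossings without changing its variable. So $A$ and $A'$ are defined by the same element $Q+Q'$ and the same bimodule, and $A$ is a sub-DGA.

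Let $x,y$ be the new variables, from left to right. They have opposite parities, and $xy=\chi(x,y)yx$. Since $\Omega_W=0$, formula \eqref{eq:d} gives
\[
dy\in A,\qquad dx\in u\,y\tau'_W+A
\]
for a unit $u$.

Filter $A'$ by total degree in $x$ and $y$. For $n\geq1$, the $n$-th graded piece is a free left $A$-module of rank two. If $x$ is odd, it has basis $xy^{n-1},y^n$, and $d(xy^{n-1})$ is a unit times $\tau'_Wy^n$. If $x$ is even, it has basis $x^n,x^{n-1}y$. In this case $y\tau'_W$ has the weight of $x$, and so $x\cdot y\tau'_W=q^{\pm2}y\tau'_W\cdot x$. Thus $d(x^n)$ is a unit times $[n]\,\tau'_Wx^{n-1}y$.

In both cases the graded piece is the cone of an isomorphism. Hence $A'/A$ is acyclic.
\end{proof}

\subsection{Invariance under moves at the right end}\label{ssec:right}

\begin{proposition}\label{prop:right}
Moves (C) and (N) at the right end preserve $\D(\beta\Sigma)$ up to $\simeq$.
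\end{proposition}

\begin{proof}
For (C), let $W$ and $W'$ be the pairs exchanged by $C_i$. Let $\W$ consist of all the right pairs except $W'$, and let $\gamma$ be $\beta$ followed by their crossings. By two applications of Lemma~\ref{lem:pass}, the inclusion $\D(\gamma,\W)\to\D(\gamma C_i,\W)$ is a quasi-isomorphism. The change of frame is block unipotent, so it preserves $\Omega_{W'}$.

Close $W'$ by Lemma~\ref{lem:close}, and slide the crossing of $W$ through $C_i$. We see that $\D(\beta\Sigma)$ and $\D(\beta C_i\Sigma)$ are both localizations of $\D(\gamma,\W)$ at $\Omega_{W'}$. Lemma~\ref{lem:loc} applies.

For (N), number the four positions involved, and the strands in them at the end of $\beta$, as $1,2,3,4$. In both plats the right cusps join $2$ to $3$ and $1$ to $4$. Let $\W$ consist of $W=\{2,3\}$ and the right pairs not involved in the move. Let $\gamma$ be $\beta$ followed by their crossings, and put $A=\D(\gamma,\W)$.

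Let $A_1$ and $A_4$ be obtained from $A$ by passing the strand $1$, or the strand $4$, through $W$. By Lemma~\ref{lem:pass} both are quasi-isomorphic extensions of $A$. Since
\[
\sigma_2\,(\sigma_1\sigma_2)\,\sigma_3=(\sigma_1\sigma_2)\,\sigma_1\sigma_3,\qquad
\sigma_2\,(\sigma_3\sigma_2)\,\sigma_1=(\sigma_3\sigma_2)\,\sigma_1\sigma_3,
\]
the DGAs of the two plats are the localizations of $A_1$ and $A_4$ at their respective cycles $\Omega_{14}$. By Lemma~\ref{lem:loc}, it suffices to show that these two cycles come from the same class in $H_*(A)$.

The operator $\nabla=\hbar^{-1}[Q+Q',\,\cdot\,]$ makes $\bigoplus_ce_cA$ a right DG module, where $e$ is the last frame of $\gamma$. Its matrix is $\Omega$, together with one extra entry for each closed pair. By \eqref{eq:old}, this entry sends the upper basis vector of the pair to the lower one, times a unit multiple of $\tau'$.

Hence $e_1,\ldots,e_4$ span a subquotient complex $\U$, and $e_1,e_2,e_3$ span a subcomplex $\U'$ of it. The quotient $\U'/e_1A$ is the cone of an isomorphism, so $H_*(\U')=e_1H_*(A)$. Define $r\in H_*(A)$ by $[\nabla e_4]=e_1r$. This description is compatible with extension of scalars to $A_1$ and $A_4$.

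In the last frame for $A_1$, the vectors $e_1$ and $e_4$ are unchanged. The complex $\U'$ splits as the direct sum of $e_1A_1$ and the acyclic span of $e'_2,e'_3$. So $r$ is represented by $\Omega_{14}$. In the last frame for $A_4$, we have $e'_4\equiv e_4$ modulo $\U'$, and $\nabla e'_4=e_1\Omega_{14}$ in $\U$. So again $r$ is represented by $\Omega_{14}$.
\end{proof}

\subsection{Invariance under moves at the left end}

\begin{proposition}\label{prop:left}
Let $\beta^\rev$ be $\beta$ read backwards, with the same strands. Then $\D_q(\beta\Sigma)\simeq\D_{q^{-1}}(\beta^\rev\Sigma)$. Consequently, moves (C) and (N) at the left end preserve $\D(\beta\Sigma)$ up to $\simeq$.
\end{proposition}

\begin{proof}
The half twist $\Delta$ on $2n$ strands is a product of braids $C_i$ followed by $\Sigma$. So $\D_q(\beta\Sigma)\simeq\D_q(\beta\Delta)$ by Proposition~\ref{prop:right}. As positive braids,
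\[
(\beta\Delta)^\rot=\Delta\beta^\rot=\beta^\rev\Delta.
\]
By \eqref{eq:Drot} and Proposition~\ref{prop:right} again,
\[
\D_q(\beta\Delta)\cong\D_{q^{-1}}(\beta^\rev\Delta)\simeq\D_{q^{-1}}(\beta^\rev\Sigma).
\]
Reversal turns moves at the left end into moves at the right end. The proof of Proposition~\ref{prop:right} applies equally to $q^{-1}$, and to any $\mu$ that has opposite parities at each cusp.
\end{proof}

\subsection{Invariance under stabilization}

\begin{proposition}\label{prop:stab}
Move (S) preserves $\A_q$ up to $\simeq$, provided that the marked strands are chosen among the old strands.
\end{proposition}

\begin{proof}
We treat the move at the bottom; the move at the top is the same. Let $\beta^+=\beta\sigma_{2n}$. Let $z$ be the new crossing, which is even, and let $\tau$ be the variable of the new left cusp. No bigon ends at $z$, and $dz=0$. So $\D(\beta^+,\emptyset)$ is obtained from $\D(\beta,\emptyset)$ by adjoining cycles $\tau^{\pm1}$ and $z$ that commute with homogeneous elements up to the factors $\chi$.

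Let $r_1,\ldots,r_n$ be the cycles $\Omega_W$ for the right pairs of $\beta$. By \eqref{eq:rec}, those for $\beta^+$ are, up to units,
\[
r_1,\ \ldots,\ r_{n-1},\ r_nz,\ z\tau.
\]
Lemma~\ref{lem:close} shows that $\D(\beta^+\Sigma)$ is a localization of $\D(\beta^+,\emptyset)$ at $r_1,\ldots,r_n,z$. The skew Laurent extension $\D(\beta\Sigma)[\tau^{\pm1},z^{\pm1}]$, with the same commutation rules, is another such localization. By Lemma~\ref{lem:loc} the two are quasi-isomorphic.

A monomial $\tau^iz^j$ has weight zero on both new strands only if $i=j=0$. So the part of the skew Laurent extension with weights supported on the marked strands is $\A_q$ of the old plat.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:invariance}]
By Proposition~\ref{prop:markov} it suffices to consider the four moves, and by Lemma~\ref{lem:marks} we may choose the marks freely at each step. For (B), (C) and (N), apply Propositions~\ref{prop:braid}, \ref{prop:right} and \ref{prop:left}. Then pass, in every DGA of the resulting chain, to the summand with weights supported on the marked strands. For (S), apply Proposition~\ref{prop:stab}.
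\end{proof}

\subsection{Rainbow closures}

Let $\beta$ be a positive braid on strands $1,\ldots,N$. Its rainbow closure joins these strands by nested cusps to $N$ uncrossed lower strands $\bar N,\ldots,\bar1$. We take $\mu=0$ on the upper strands and $\mu=-1$ on the lower ones. Let $T$ be the skew Laurent extension $\O(\beta)[\tau_1^{\pm1},\ldots,\tau_N^{\pm1}]$. It is an iterated Ore extension of $\K$, and hence a domain, concentrated in degree $0$.

\begin{proposition}\label{prop:rainbow}
The rainbow closure of $\beta$ has a plat presentation for which $H_*(\tA_q)$ is obtained from $T$ by successively inverting $N$ nonzero normal elements of degree $0$.
\end{proposition}

\begin{proof}
Begin with the left pairs $\{1,\bar1\},\ldots,\{N,\bar N\}$. For $i=1,\ldots,N-1$ in turn, move $\bar i$ down through all the pairs $\{j,\bar j\}$ with $j>i$. This gives a word $U$ that nests the cusps.

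Each passage adjoins two variables $y,x$ to the algebra $A$ built so far. They satisfy $dy\in A$ and $dx\in u\,y\tau_j+A$ for a unit $u$. The filtration argument of Lemma~\ref{lem:pass} then shows that $\K[\tau_1^{\pm1},\ldots,\tau_N^{\pm1}]\to\D(U,\emptyset)$ is a quasi-isomorphism.

We claim that setting the variables of $U$ to zero defines a DGA map $\D(U\beta,\emptyset)\to T$. No two strands cross twice in $U$, and no cusp pair crosses itself, so the relations and differentials within $U$ have no constant terms. A disk that starts at a left cusp or in $U$ has a boundary path that starts on a lower strand. If the disk ends in $\beta$, that path must have a corner in $U$. This proves the claim.

On $\D(U,\emptyset)$ this map is a left inverse of the quasi-isomorphism above, and so is itself a quasi-isomorphism onto its image. Adjoin the variables of $\beta$ one at a time, and filter by powers of the last one. It follows that $\D(U\beta,\emptyset)\to T$ is a quasi-isomorphism.

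At the right end, close the innermost pair by Lemma~\ref{lem:close}, move it to the bottom by Lemma~\ref{lem:pass}, and repeat. After $N$ rounds we reach the DGA of a plat presentation of the rainbow closure, and we have inverted $N$ normal classes of degree $0$. If one of them were zero, the DGA would be acyclic, and so would its specialization at $q=1$. This is impossible, because rainbow closures have augmentations; see for instance \cite{GSW}.
\end{proof}

The homology $LCH^q_*$ is a subalgebra of this domain. It is therefore torsion-free and so flat over $\K$. By the universal coefficient theorem and Theorem~\ref{thm:exist}, its specialization at $q=1$ is $H_0(\A^\comm)$, the coordinate ring of the augmentation variety. This proves Theorem~\ref{thm:rainbow}.

\end{document}
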